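\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\title[A Short Proof of the Consistency of Property $(B)$]{A Short Proof of the Consistency of \\ Krueger's Property $(B)$ with \textsf{CH}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	In connection with the higher Baumgartner's axiom, Krueger introduced a combinatorial
	property $(B)$ and used a forcing iteration with side conditions to show that it is
	consistent with \textsf{CH}.
	We prove by an elementary recursion that $(B)$ follows from $2^{\omega_1} = \omega_2$.
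	Thus every model of \textsf{GCH} witnesses his theorem.
\end{abstract}

\maketitle

\section{Introduction}

A set of reals is \emph{$\kappa$-dense} if it has exactly $\kappa$ points between any two of
its points.
Baumgartner \cite{baumgartner} showed that, consistently, the $\omega_1$-dense sets of reals
without endpoints all have the same order type.
The corresponding statement for $\omega_2$, whose consistency he asked about in
\cite{baumgartner2}, is called the \emph{higher Baumgartner's axiom}.

Moore and Todor\v{c}evi\'{c} \cite{MT} approached this question through a principle $(**)$
about injections from $\omega_2$ to $\omega_2$.
Over a model of $(**)$ in which $2^\omega \le \omega_2$ and $2^{\omega_2} = \omega_3$,
they obtain the higher Baumgartner's axiom by c.c.c.\ forcing.
Krueger \cite{krueger} then split $(**)$ into two parts.
The first, $(A)$, amounts to the inequality $\mathfrak{b}(\omega_1) > \omega_2$ and was already
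known to be consistent with \textsf{CH}.
The second, $(B)$, is recalled in Definition \ref{B} below.
The purpose of this article is to give a short proof of the main result of \cite{krueger}.

\begin{maintheorem}[Krueger (\cite{krueger})]
	If \textsf{ZFC} is consistent, then so is $\textsf{ZFC} + \textsf{CH} + (B)$.
\end{maintheorem}

Property $(B)$ asks for bijections $\pi_\beta : \beta \to \omega_1$ such that each injection
$f : \omega_1 \to \omega_1$ is matched by a suitable injection $h : \omega_2 \to \omega_2$.
Krueger's proof, the only earlier one known to us, starts from \textsf{GCH} and
$\Box_{\omega_2}$.
He adds the bijections generically, and then adds a function $h$ for each $f$ in an iteration
of length $\omega_3$.
Most of the work lies in preserving $\omega_2$, which he does with models as side conditions,
building on ideas of Mitchell and Neeman.\footnote{Side conditions are also the subject of a
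later preprint of Jakob and Krueger \cite{JK}, whose full text we have not seen.}

We make the choices in the opposite order: we fix one explicit function $h$ and build the
bijections to fit it.
This is possible because $(B)$ requires no coherence between different bijections, and allows
the set of relevant $\beta$ to depend on $f$.
If $2^{\omega_1} = \omega_2$, we can list the functions $f$ in order type $\omega_2$ and make
$\pi_\beta$ responsible only for the first $\beta$ of them.
These are handled by the classical diagonal argument which bounds $\omega_1$-many functions on
$\omega_1$ (see \cite[Section 2]{CS}).
It follows that $(B)$ is already true in the ground model of Krueger's iteration.

The proof is contained in Section \ref{Constructing}, and the only result it quotes is
G\"{o}del's theorem on the consistency of \textsf{GCH}.
Section \ref{Dominating}, which is not needed for the Main Theorem, identifies exactly when a
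single function $h$ suffices.

\section{The Combinatorial Property}

As in \cite{krueger}, $S^2_1$ denotes the stationary set of ordinals below $\omega_2$ with
cofinality $\omega_1$, and for $h : \omega_2 \to \omega_2$ we write
$\Cl_h = \{ \beta < \omega_2 : h[\beta] \subseteq \beta \}$.
Say that a function $f : \omega_1 \to \omega_1$ \emph{separates} countable ordinals $i$ and $j$ if
$$
f(\min \{ i, j \}) < \max \{ i, j \}.
$$

\begin{defn}[Krueger (\cite{krueger})] \label{B}
	Property $(B)$ holds if there are bijections $\pi_\beta : \beta \to \omega_1$, for
	$\omega_1 \le \beta < \omega_2$, with the following feature.
	Given any injective $f : \omega_1 \to \omega_1$, one can find an injective
	$h : \omega_2 \to \omega_2$, a stationary set $I \subseteq S^2_1 \cap \Cl_h$, and countable
	sets $D_\beta \subseteq \beta$ for $\beta \in I$, such that whenever $\beta \in I$:
	\begin{enumerate}
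		\item[(B1)] $f$ separates $\pi_\beta(\alpha)$ and $\pi_\beta(h(\alpha))$ for all
		$\alpha \in \beta \setminus D_\beta$;
		\item[(B2)] $f$ separates $\pi_\beta(h(\gamma))$ and $\pi_\beta(h(\alpha))$ for all
		distinct $\alpha, \gamma \in \beta \setminus D_\beta$.
	\end{enumerate}
\end{defn}

\section{Constructing the Bijections} \label{Constructing}

Every ordinal can be written uniquely as $\omega \cdot \delta + n$ with $n < \omega$, and we
call it \emph{even} or \emph{odd} according to the parity of $n$.
Throughout this section, $h : \omega_2 \to \omega_2$ is the function
$$
h(\omega \cdot \delta + n) = \omega \cdot \delta + (2n+1).
$$
It is injective, all of its values are odd, and every limit ordinal below $\omega_2$ is closed
under it.
In particular, $S^2_1 \subseteq \Cl_h$.

\begin{thm} \label{B holds}
	Assume that $2^{\omega_1} = \omega_2$.
	Then $(B)$ holds.
	Moreover, the function $h$ above works for every $f : \omega_1 \to \omega_1$, with $I$ a
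	final segment of $S^2_1$.
\end{thm}

\begin{proof}
	Enumerate ${}^{\omega_1} \omega_1$ as $\langle f_\xi : \xi < \omega_2 \rangle$.

	\medskip

	\textbf{Definition of $\pi_\beta$:}
	Let $\omega_1 \le \beta < \omega_2$.
	If $\beta \notin S^2_1$, let $\pi_\beta : \beta \to \omega_1$ be any bijection.
	If $\beta \in S^2_1$, then $\beta$ is the disjoint union of $\omega_1$-many blocks of the
	form $\{ \omega \cdot \delta + n : n < \omega \}$.
	Arrange these blocks in order type $\omega_1$, keeping the usual order inside each block.
	This gives a well-ordering $\prec_\beta$ of $\beta$ of order type
	$\omega \cdot \omega_1 = \omega_1$.
	Since $h$ moves each ordinal upward within its block,
	$$
	\alpha \prec_\beta h(\alpha) \quad \text{for all } \alpha < \beta.
	$$
	Define $\pi_\beta(y)$ for $y < \beta$ by recursion along $\prec_\beta$.
	Let $R_y = \{ \pi_\beta(x) : x \prec_\beta y \}$ be the set of values used so far.
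	\begin{itemize}
		\item If $y$ is even, let $\pi_\beta(y)$ be the least ordinal not in $R_y$.
		\item If $y$ is odd, let $\pi_\beta(y)$ be the least ordinal greater than every member of
		$$
		R_y \cup \{ f_\xi(i) : i \in R_y, \ \xi \prec_\beta y \}.
		$$
	\end{itemize}
	As $y$ has only countably many $\prec_\beta$-predecessors, in both cases $\pi_\beta(y)$ is a
	countable ordinal outside $R_y$.
	So $\pi_\beta : \beta \to \omega_1$ is injective.
	It is also surjective: if it omitted some $\nu < \omega_1$, then it would map the
	uncountably many even ordinals below $\beta$ injectively into $\nu$.

	\medskip

	\textbf{Verification of $(B)$:}
	Given $f : \omega_1 \to \omega_1$, fix $\xi < \omega_2$ with $f = f_\xi$, and let
	$I = \{ \beta \in S^2_1 : \xi < \beta \}$.
	This is a stationary subset of $S^2_1 \cap \Cl_h$.
	For $\beta \in I$, let $D_\beta$ be the countable set
	$\{ \alpha < \beta : \alpha \prec_\beta \xi \}$.

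	Suppose that $\beta \in I$ and $\alpha \in \beta \setminus D_\beta$.
	Then $h(\alpha)$ is odd and $\xi \preceq_\beta \alpha \prec_\beta h(\alpha)$.
	So for every $x \prec_\beta h(\alpha)$, the second clause of the recursion makes
	$\pi_\beta(h(\alpha))$ greater than both $\pi_\beta(x)$ and $f(\pi_\beta(x))$.
	Hence,
	$$
	f \text{ separates } \pi_\beta(x) \text{ and } \pi_\beta(h(\alpha))
	\text{ whenever } x \prec_\beta h(\alpha).
	$$
	Taking $x = \alpha$ gives (B1).
	For (B2), let $\alpha, \gamma \in \beta \setminus D_\beta$ be distinct.
	Then $h(\gamma) \ne h(\alpha)$, so by symmetry we may assume that
	$h(\gamma) \prec_\beta h(\alpha)$.
	Now take $x = h(\gamma)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
	By G\"{o}del \cite{godel}, if \textsf{ZFC} is consistent then so is
	$\textsf{ZFC} + \textsf{GCH}$.
	This theory proves \textsf{CH} and $2^{\omega_1} = \omega_2$, and therefore proves $(B)$ by
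	Theorem \ref{B holds}.
\end{proof}

\section{The Dominating Number} \label{Dominating}

A family $\mathcal{G} \subseteq {}^{\omega_1} \omega_1$ is \emph{dominating} if for each
$f \in {}^{\omega_1} \omega_1$ there is some $g \in \mathcal{G}$ with $f(i) < g(i)$ for all
large enough $i < \omega_1$.
The least size of such a family is denoted by $\mathfrak{d}(\omega_1)$, and \textsf{ZFC} proves
that $\omega_2 \le \mathfrak{b}(\omega_1) \le \mathfrak{d}(\omega_1) \le 2^{\omega_1}$
(\cite[Section 2]{CS}).

\begin{prop} \label{uniform}
	The following are equivalent:
	\begin{enumerate}
		\item $\mathfrak{d}(\omega_1) = \omega_2$;
		\item $(B)$ holds with a function $h$ which does not depend on $f$.
	\end{enumerate}
\end{prop}

\begin{proof}
	Assume (1), and fix a dominating family $\mathcal{G}$ of size $\omega_2$.
	Let $\langle f_\xi : \xi < \omega_2 \rangle$ list the functions
	$i \mapsto \max \{ g(i), \nu \}$, where $g \in \mathcal{G}$ and $\nu < \omega_1$.
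	Applied to this list, the proof of Theorem \ref{B holds} yields (B1) and (B2) for each
	$f_\xi$, always with the same $h$.
	Any $f : \omega_1 \to \omega_1$ is bounded pointwise by some $f_\xi$, and so separates every
	pair of ordinals which $f_\xi$ separates.
	This proves (2).

	Now let $\langle \pi_\beta : \omega_1 \le \beta < \omega_2 \rangle$ and $h$ witness (2).
	For $\beta \in S^2_1 \cap \Cl_h$, the set $X_\beta = \pi_\beta[h[\beta]]$ is unbounded in
	$\omega_1$.
	For $i < \omega_1$, let $g_\beta(i)$ be the second element of $X_\beta \setminus i$.
	Consider a strictly increasing $f : \omega_1 \to \omega_1$, and fix
	$\beta \in S^2_1 \cap \Cl_h$ and a countable $D_\beta \subseteq \beta$ satisfying (B2).
	If $i$ lies above the countable set $\pi_\beta[h[D_\beta]]$, then
	$$
	f(i) \le f(\min(X_\beta \setminus i)) < g_\beta(i).
	$$
	Every member of ${}^{\omega_1} \omega_1$ is bounded pointwise by a strictly increasing one,
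	so the functions $g_\beta$ form a dominating family of size at most $\omega_2$.
\end{proof}

In particular, the construction also applies in models where $2^{\omega_1}$ is large.

\begin{cor}
	Assume \textsf{GCH}, and let $\mu \ge \omega_2$ be regular.
	Then some cardinal preserving generic extension satisfies \textsf{CH}, $(B)$, and
	$2^{\omega_1} = \mu$.
\end{cor}

\begin{proof}
	Under these assumptions, Cummings and Shelah \cite[Theorems 1 and 2]{CS} give an
	$\omega_1$-closed, $\omega_2$-c.c.\ forcing which forces $\mathfrak{d}(\omega_1) = \omega_2$
	and $2^{\omega_1} = \mu$.
	Such a forcing preserves cardinals and \textsf{CH}, and $(B)$ holds in the extension by
	Proposition \ref{uniform}.
\end{proof}

Proposition \ref{uniform} also marks the limit of the method.
Property $(A)$ implies that $\mathfrak{d}(\omega_1) > \omega_2$, so in a model of $(A)$ and $(B)$
the function $h$ must vary with $f$, as it does in Krueger's iteration.
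Like \cite{krueger}, this article leaves the consistency of $(**)$ open.

\begin{thebibliography}{9}

\bibitem{baumgartner}
J.~E. Baumgartner, \emph{All $\aleph_1$-dense sets of reals can be isomorphic},
Fund. Math. \textbf{79} (1973), 101--106.

\bibitem{baumgartner2}
J.~E. Baumgartner, \emph{Order types of real numbers and other uncountable orderings},
Ordered Sets (Banff, Alta., 1981), Reidel, Dordrecht, 1982, pp.~239--277.

\bibitem{CS}
J.~Cummings and S.~Shelah, \emph{Cardinal invariants above the continuum},
Ann. Pure Appl. Logic \textbf{75} (1995), 251--268; arXiv:math/9509228.

\bibitem{godel}
K.~G\"{o}del, \emph{The Consistency of the Continuum Hypothesis},
Annals of Mathematics Studies, no.~3, Princeton University Press, 1940.

\bibitem{JK}
H.~Jakob and J.~Krueger, \emph{A side condition principle with applications},
preprint, 2026, arXiv:2611.04362.

\bibitem{krueger}
J.~Krueger, \emph{Combinatorial properties related to the higher Baumgartner's axiom},
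preprint, 2026, arXiv:2603.20905.

\bibitem{MT}
J.~T. Moore and S.~Todor\v{c}evi\'{c},
\emph{Baumgartner's isomorphism problem for $\aleph_2$-dense suborders of $\mathbb{R}$},
Arch. Math. Logic \textbf{56} (2017), 1105--1114.

\end{thebibliography}

\end{document}
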